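\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb Z}

\begin{document}
\title[Salem numbers of every trace]{There are explicit Salem numbers of every trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of McKee and Smyth that every negative
integer $-T$ is the trace of a Salem number, including their bound for the degree. We change
one constant in their construction, after which a parity argument excludes cyclotomic factors.
A choice of exponents based on the complete graph on seven vertices then gives the required
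trace. The minimal polynomial is explicit, and its degree is $O(T^2\log T)$, where the original
bound was doubly exponential.
\end{abstract}

\maketitle

\section{\bf{Introduction}}

A real algebraic integer $\tau>1$ is called a {\it Salem number} if the largest modulus of
its remaining conjugates is exactly $1$. Its {\it trace} is the sum of all its conjugates,
$\tau$ included. Writing $p_j$ for the $j$-th prime, we prove the following.

\begin{theorem}\label{main}
Let $T$ be a positive integer. Then some Salem number has trace $-T$ and degree less than
$$
10^{12}\,(p_1+p_2+\dots+p_{T+36}).
$$
In particular, its degree is less than $\exp\exp(22+4T\log T)$.
\end{theorem}

With the second bound, this is the main theorem of McKee and Smyth \cite{MS}. The first bound
is $O(T^2\log T)$ as $T\to\infty$, the order of magnitude that they predicted from their
computations. Our chief purpose, however, is to simplify the proof. Apart from basic facts on
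algebraic integers, the construction needs only the intermediate value theorem and Kronecker's
theorem \cite{K}: a nonzero algebraic integer with all its conjugates in $|z|\leq1$ is a root
of unity. Bertrand's postulate is used to compare the two bounds.

We briefly recall earlier work; the survey \cite{Sm15} has more background. Smyth \cite{Sm00}
found Salem numbers of trace $-1$ in every even degree from $8$ onwards. Traces $-2$ and $-3$
were obtained in all large even degrees by McKee and Yatsyna \cite{MY} and by Cherubini and
Yatsyna \cite{CY} respectively. The usual constructions give the minimal polynomial of a Salem
number multiplied by unknown cyclotomic factors. These factors alter the trace, and controlling
them is the main difficulty. In \cite{MS} this is done by bounding the exponents of the maximal
torsion cosets on a hypersurface whose dimension grows with $T$. A lighter method applies to
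one-parameter families. It uses the fact that a root of unity $\zeta$ has one of $-\zeta$,
$\zeta^2$, $-\zeta^2$ among its conjugates; see \cite{Sm00,BS} and \cite[Theorem 3]{MS26}.
In either method one first confines the troublesome roots of unity to a finite set, and must
then choose the parameters so as to avoid them. Neither step is needed here.

The closest recent work is that of Roy and Yatsyna \cite[Theorem 1.1]{RY}. They show that the
least degree $D(T)$ of a Salem number of trace {\it at most} $-T$ satisfies
\begin{equation}\label{RY}
\frac{2T^2}{16\log(2T)+11}\leq D(T)\leq 2(1+o(1))T^2\log T
\end{equation}
for large $T$. For the upper bound they combine the construction of \cite{MS} with the
Beukers--Smyth bound \cite{BS} for cyclotomic points on curves, and average over a family of
exponents to make the effect of cyclotomic factors on the trace $o(T)$. Their constant is far
smaller than ours. On the other hand, Theorem \ref{main} prescribes the trace exactly, and
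holds for every $T\geq 1$. Together with the lower bound in \eqref{RY}, which we use nowhere
else, it has the following consequence.

\begin{corollary}
As $T\to\infty$, the least degree of a Salem number of trace exactly $-T$ is $T^{2+o(1)}$.
\end{corollary}

\section{\bf{Outline of the proof}}

Throughout, $\mu_k$ is the group of $k$-th roots of unity, and $\sigma(X)$ is the sum of the
elements of a finite set $X$ of complex numbers. Thus $\sigma(\mu_1)=1$, and $\sigma(\mu_k)=0$
for $k>1$. Consider the equation
$$
z-\frac1z=c\sum_{j=1}^n\frac{z^{k_j}+1}{z^{k_j}-1}.
$$
Its roots add up to $\sigma(U)+cn$, where $U=\mu_{k_1}\cup\dots\cup\mu_{k_n}$. McKee and Smyth
take $c=1/2$ and pairwise coprime $k_j>1$, so that $\sigma(U)=1-n$ and the roots add up to
$1-n/2$.

We make two changes. The first is to take $c=2$. A root of unity $\zeta$ can then solve the
equation only if $(\zeta-\zeta^{-1})/2$ is an algebraic integer, that is, only if $\zeta^4=1$.
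These four values are excluded by making them poles (Section \ref{S-con}). Coprime exponents
would now give the positive trace $1+n$. So the second change is to let the $k_j$ have common
factors, arranged so that $\sigma(U)<-2n$ (Sections \ref{S-sum} and \ref{S-proof}).

The shape of the equation comes from \cite{MS}, and our count of its roots is the interlacing
argument of that paper, carried out directly on the unit circle. The use of Kronecker's theorem
to deduce irreducibility is standard.

\section{\bf{Construction of Salem numbers without cyclotomic factors}}\label{S-con}

\begin{proposition}\label{P}
Let $k_1,\dots,k_n$ be positive integers, not necessarily distinct, at least one of which is
divisible by $4$. Put $U=\mu_{k_1}\cup\dots\cup\mu_{k_n}$, and
$$
P(z)=\prod_{u\in U}(z-u),\qquad
F(z)=z-\frac1z-2\sum_{j=1}^n\frac{z^{k_j}+1}{z^{k_j}-1}.
$$
Then $S(z)=zP(z)F(z)$ is the minimal polynomial of a Salem number of degree $\#U+2$ and trace
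$\sigma(U)+2n$.
\end{proposition}

\begin{proof}
The polynomial $P$ is the least common multiple of the $z^{k_j}-1$. So $P$ and the quotients
$P(z)/(z^{k_j}-1)$ lie in $\Z[z]$, and hence so does $S$. As $z\to\infty$ we have
$zF(z)=z^2-2nz+O(1)$. Therefore $S$ is monic of degree $\#U+2$, and its zeros add up to
$\sigma(U)+2n$.

\smallskip
{\it Location of the zeros.} For real $\theta$ with $e^{i\theta}\notin U$,
$$
\frac{F(e^{i\theta})}{2i}=\sin\theta+\sum_{j=1}^n\cot\frac{k_j\theta}{2}.
$$
Removing $U$ from the unit circle leaves $\#U$ open arcs. On each arc the right-hand side is
real and continuous. It tends to $+\infty$ at the start of the arc and to $-\infty$ at the end,
because every cotangent with a pole at that endpoint does so. Hence $F$ vanishes somewhere on
each arc. On the real interval $(1,\infty)$ the function $F$ runs from $-\infty$ to $+\infty$,
so it has a zero $\tau>1$. Since $F(1/z)=-F(z)$, it also vanishes at $1/\tau$. We have found
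$\#U+2$ distinct zeros of $S$, so there are no others. In particular, no zero of $S$ lies in $U$.

\smallskip
{\it No zero is a root of unity.} Suppose that $S(\zeta)=0$ for a root of unity $\zeta$. As
$\zeta\notin U$, we have $\zeta^4\neq1$, and $\zeta^{k_j}\neq1$ for every $j$. The equation
$F(\zeta)=0$ reads
\begin{equation}\label{beta}
\beta:=\frac{\zeta-\zeta^{-1}}{2}=n+\sum_{j=1}^n\frac{2}{\zeta^{k_j}-1}.
\end{equation}
Let $\eta$ be any root of unity of order $r>1$. In the ring of algebraic integers, $\eta-1$
divides $\eta^{r/2}-1=-2$ if $r$ is even, and divides $\prod_{h=1}^{r-1}(1-\eta^h)=r$ if $r$ is
odd. In both cases some odd multiple of $2/(\eta-1)$ is an algebraic integer. By \eqref{beta},
some odd multiple of $\beta$ is an algebraic integer. So is $2\beta=\zeta-\zeta^{-1}$, and
therefore so is $\beta$.

But each conjugate of $\beta$ equals $i\operatorname{Im}\xi$ for some conjugate $\xi$ of
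$\zeta$, and $0<|\operatorname{Im}\xi|<1$ because $\xi^4\neq1$. The norm of $\beta$ is thus an
integer whose modulus lies strictly between $0$ and $1$, a contradiction.

\smallskip
{\it Irreducibility.} Dividing $S$ by the minimal polynomial of $\tau$ leaves a monic integer
polynomial with all its zeros in $0<|z|\leq1$. By Kronecker's theorem any such zero would be a
root of unity, so the quotient is $1$. Thus the conjugates of $\tau$ are the zeros found above,
and $\tau$ is a Salem number.
\end{proof}

\section{\bf{The sum of a particular set of roots of unity}}\label{S-sum}

Label the $21$ edges of the complete graph on seven vertices, in any order, with the $21$
pairwise coprime numbers
$$
4,\ 3,\ 5,\ 7,\ 11,\ \dots,\ 73,
$$
that is, with $4$ and $p_2,\dots,p_{21}$. For $v=1,\dots,7$, let $a_v$ be the product of the
labels of the six edges at the vertex $v$.

\begin{lemma}\label{L}
The set $V=\mu_{a_1}\cup\dots\cup\mu_{a_7}$ has $\sigma(V)=15$ and $\#V<5\cdot10^{11}$.
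\end{lemma}

\begin{proof}
Any two of the groups $\mu_{a_v}$ intersect in $\mu_q$, where $q>1$ labels the edge joining
the two vertices. So each group, and each intersection of two of them, has sum $0$. Any three
or more intersect in $\{1\}$, since no edge has three ends. By inclusion--exclusion,
$$
\sigma(V)=\binom73-\binom74+\binom75-\binom76+\binom77=15.
$$
Also $\#V\leq a_1+\dots+a_7\leq 7\cdot(53\cdot59\cdot61\cdot67\cdot71\cdot73)<5\cdot10^{11}$.
\end{proof}

\begin{remark}
What matters is that $15=2\cdot7+1$. The number $15$ is the number of independent cycles in the
graph. The labelling was suggested by the familiar interpretation of sums of the M\"obius
function, such as $\sigma(V)$, as Euler characteristics; see for instance Bj\"orner \cite{Bj}.
\end{remark}

\section{\bf{Proof of Theorem \ref{main}}}\label{S-proof}

\begin{proof}
Put $s=T+15$, and let $L=\{p_{22},\dots,p_{21+s}\}$ consist of the first $s$ primes after $73$.
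We apply Proposition \ref{P} to the $n=7s$ exponents
$$
a_v\ell\qquad(1\leq v\leq7,\ \ell\in L).
$$
This is allowed, as two of the $a_v$ are divisible by $4$.

Let $W=\bigcup_{\ell\in L}\mu_\ell$. It is the disjoint union of $\{1\}$ and the $s$ sets
$\mu_\ell\setminus\{1\}$, so $\sigma(W)=1-s$. Since $a_1\cdots a_7$ is coprime to
$\prod_{\ell\in L}\ell$, the map $(x,y)\mapsto xy$ is injective on $V\times W$, and it takes
$\mu_{a_v}\times\mu_\ell$ onto $\mu_{a_v\ell}$. It is therefore a bijection from $V\times W$
to $U$. By Lemma \ref{L}, our Salem number has trace
$$
\sigma(V)\sigma(W)+2n=15(1-s)+14s=15-s=-T,
$$
and degree
$$
d=\#V\cdot\#W+2<10^{12}\,(p_1+\dots+p_{T+36}).
$$

Finally, Bertrand's postulate $p_{j+1}<2p_j$ gives $p_j\leq2^j$. Hence
$d<2^{40}\cdot2^{T+37}$, and
\[
\log\log d<\log(T+77)\leq\log 78+\log T<22+4T\log T.\qedhere
\]
\end{proof}

\section{\bf{Examples, and Salem numbers of nonnegative trace}}

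The smallest case of Proposition \ref{P} is $n=1$, $k_1=4$. It gives
$$
(z^2-1)(z^4-1)-2z(z^4+1)=z^6-2z^5-z^4-z^2-2z+1,
$$
the minimal polynomial of a Salem number of trace $2$. The hypothesis of divisibility by $4$
cannot simply be dropped, since $n=1$, $k_1=3$ gives
$$
(z^2-1)(z^3-1)-2z(z^3+1)=(z+1)(z^2+1)(z^2-3z+1).
$$
The polynomials of Section \ref{S-proof} are too large to expand conveniently. For numerical
examples of small negative trace, the procedure of \cite[Section 8]{MS}, which tests each
candidate for cyclotomic factors, remains the practical one.

To account for the title, we still need the nonnegative traces. The construction of Section
\ref{S-proof} works for every $s\geq1$, and so gives every trace up to $14$. Repeating one of
the exponents leaves $U$ unchanged and raises the trace by $2$. Starting from $13$ and $14$, we
obtain all the remaining integers.

\end{document}
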